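\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{model}[theorem]{Model}

\DeclareMathOperator{\AffPow}{AffPow}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathcal{E}}

\title{Reconstructing Sums of Affine Powers\\ with Arbitrary Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given the coefficients of a univariate polynomial $f$, we look for a shortest
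expression
$$f(x)=\sum_{i=1}^s \alpha_i(x-a_i)^{e_i}.$$
Let $n_e$ count the exponents that are at most $e$. Garc\'ia-Marco, Koiran and
Pecatte solved this problem in polynomial time when the nodes $a_i$ are distinct
and $n_e\leq(3e/4)^{1/3}-1$. We give a deterministic polynomial time algorithm
under the sole hypothesis $n_e\leq\sqrt e/3$, with no restriction on the nodes.
Over $\CC$, the statement becomes false if $1/3$ is replaced by a constant larger
than~$1$.

The algorithm rests on a result that needs no hypothesis on nodes or exponents: in
a sum of $s$ affine powers, all the terms of exponent at least $9s^2$ can be found
in polynomial time. We also give a positive answer to the question of the same
authors on the bit size of the constants $a_i,\alpha_i$, and we extend the
algorithm to several variables.
\end{abstract}

\section{Introduction}

Throughout the paper, $\FF$ is a field of characteristic zero. We study the
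following way of representing a polynomial $f\in\FF[x]$.

\begin{model}
A \emph{decomposition} of $f$ is an expression
\begin{equation}\label{dec}
f=\sum_{i=1}^s\alpha_i(x-a_i)^{e_i}
\end{equation}
where $\alpha_i\in\FF\setminus\{0\}$ and the pairs $(a_i,e_i)\in\FF\times\NN$ are
distinct. The $a_i$ are its \emph{nodes}, and we write
$n_e=\#\{i: e_i\leq e\}$. The least possible number of terms is
$\AffPow_\FF(f)$, and a decomposition of that length is \emph{optimal}.
\end{model}

Two special cases are classical. If all the exponents equal $\deg f$ we have a
Waring decomposition, which can be computed by Sylvester's method~\cite{IaKa}. If
all the nodes are equal we have the Sparsest Shift problem, solved for instance
in~\cite{GKL}. Lower bounds for the general model appear in~\cite{KKPS,GK}, and its
algorithmic study was begun by Garc\'ia-Marco, Koiran and Pecatte. Their main
result reads as follows.

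\begin{theorem}[{\cite[Theorem 1.4]{GKP}}]\label{old}
If the nodes of~\eqref{dec} are distinct and $n_e\leq(3e/4)^{1/3}-1$ for all
$e\geq2$, then \eqref{dec} is optimal and can be computed from $f$ in polynomial
time.
\end{theorem}

They also treat three cases in which every exponent is at least of order $s^2$:
distinct nodes, repeated nodes whose exponents lie in short intervals, and repeated
nodes whose exponents are far apart \cite[Theorems 1.5, 5.3 and 5.8]{GKP}. They ask
whether the assumptions on nodes and exponents can be weakened or removed. A natural
target is their uniqueness theorem, which only requires $n_e\leq\sqrt{(e+1)/2}$
\cite[Corollary 3.14]{GKP}.

Later work has dealt with the linear independence of affine powers~\cite{KPG}, with
several variables~\cite{GKP18}, and with powers of polynomials of higher degree. In
this last direction, Kaplan, Shpilka and Tal~\cite{KST} reconstruct
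$\sum_{i=1}^s\alpha_iQ_i^{\,e}$ when the $Q_i$ are pairwise non-proportional, of
degree at most $\Delta$, and the common exponent satisfies $e>(s+1)^4\Delta$. A
companion work, described in~\cite{KST}, allows unequal exponents but outputs a
formula of a different shape. As far as we know, Theorem~\ref{old} and its three
variants have remained the best results on finding optimal univariate
decompositions with unequal exponents and several nodes.

\subsection{Our results}

We remove the assumption on the nodes, and we replace the cube root by a square
root. The algorithm is described in Theorem~\ref{build}.

\begin{theorem}\label{main}
Assume that $f$ has a decomposition~\eqref{dec} with $n_e\leq\sqrt e/3$ for all
$e\in\NN$. Then it is the unique optimal decomposition of $f$, and a deterministic
polynomial time algorithm computes it from the coefficients of $f$.
\end{theorem}

This contains Theorem~\ref{old}, because $\frac43(n+1)^3\geq9n^2$ for all
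$n\geq0$. The square root is the right order of magnitude: over $\CC$, a
decomposition with $n_e\leq\sqrt{e+2}$ need not be optimal (Example~\ref{tight}).
We do not subsume the three variants mentioned above, since in their special cases
they obtain the constant $5/2$ where we have~$9$.

Theorem~\ref{main} is derived from a statement about arbitrary decompositions. Put
$$T(s)=4s(2s-1)+\binom s2=\frac{17s^2-9s}{2}<9s^2 .$$

\begin{theorem}[High terms]\label{highintro}
Let $s\geq1$ and $\AffPow_\FF(f)\leq s$. All the decompositions of $f$ with at most
$s$ terms have the same terms of exponent at least $T(s)$. These terms can be
computed from $f$ and $s$ in deterministic polynomial time.
\end{theorem}

As a consequence, for an \emph{arbitrary} polynomial $f$, the question
``is $\AffPow_\FF(f)\leq s$?'' reduces in polynomial time to the same question for
a polynomial of degree less than $9s^2$ (Corollary~\ref{kernel}).

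Question~1.6 of~\cite{GKP} asks whether, under the hypotheses of Theorem~\ref{old},
integer constants $a_i,\alpha_i$ must have bit size polynomial in that of~$f$. The
answer is yes, and it remains so well beyond these hypotheses.

\begin{theorem}\label{bitintro}
Let $\FF=\QQ$. In addition to the hypothesis of Theorem~\ref{main}, assume one of
the following:
\begin{enumerate}[\quad a)]
\item $n_e\leq e^{1/2-\varepsilon}$ for all $e$, where $\varepsilon\in(0,1/2)$ is
fixed;
\item $n_e\leq\sqrt e/6$ for all $e$, and the $a_i,\alpha_i$ are integers.
\end{enumerate}
Then the bit size of the decomposition, and the number of bit operations used by
the algorithm, are polynomial in the bit size of $f$.
\end{theorem}

The setting of that question is covered by a) with $\varepsilon=1/6$. Finally,
Section~\ref{multisec} extends Theorem~\ref{main} to multivariate polynomials.

\subsection{Main tools}

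We start, as in~\cite{GKP}, from a differential equation of order $k\leq2s-1$
satisfied by $f$. When the nodes are distinct, each high power $(x-a_i)^{e_i}$
satisfies this equation, and it is enough to list such solutions. When nodes
repeat, we only know that certain combinations of powers with the same node are
solutions. The equation may also have unrelated solutions, and those attached to
different nodes may cancel each other. One must therefore find a sparse vector in a
space of dimension up to $k$.

We do this with two new ingredients. The first is Proposition~\ref{key}. It shows
that the total amount of cancellation among solutions supported on a set $S$ of
powers is at most $k|S|$, whereas the Wronskian alone gives a bound quadratic in
$|S|$. The second is a submodular function of $S$ which rewards cancellation with
$f$ and charges $2k$ for each element. Thanks to the linear bound, any minimizer of
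this function reveals the high terms.

Several of the supporting ideas are borrowed. The passage to exponential polynomials
underlies the methods of Sylvester and Prony (see~\cite{Mourrain}). Wronskian bounds
on multiplicities go back at least to~\cite{VP}. Trapping the answer in a small
linear space and then searching that space is the scheme of linear-algebraic list
decoding~\cite{Gur,KRSW}, and Proposition~\ref{key} plays a role similar to that of
the subspace designs of~\cite{GuKo}. The last step of its proof is a form of the
duality between the trellises of a code and of its dual~\cite{Forney}.

\subsection{Models of computation}

We use the model of~\cite{GKP}. The input is the list of coefficients of $f$. The
elementary steps are the field operations, equality tests, and the computation of
the roots in $\FF$ of a univariate polynomial. Bit operations are counted only in
Section~\ref{bitsec}.

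A function $\Phi$ on the subsets of a finite set $\Omega$ is \emph{submodular} if
$\Phi(S\cup S')+\Phi(S\cap S')\leq\Phi(S)+\Phi(S')$ for all $S,S'$. We rely on the
following theorem~\cite{GLS,Sch}: given an oracle for an integer valued submodular
function $\Phi$, one can find a set minimizing $\Phi$ in deterministic time
polynomial in $|\Omega|$ and in the bit size of the values of $\Phi$.

\subsection{Future work}

A constant factor still separates Theorem~\ref{main} from the uniqueness theorem
of~\cite{GKP}. Over the reals, uniqueness persists for $n_e$ linear in $e$
\cite[Corollary 3.2]{GKP}, and our method does not reach that range. For rational
decompositions satisfying only $n_e\leq\sqrt e/3$, our bound on the bit size is
quasi-polynomial. Finally, the complexity of computing $\AffPow_\FF(f)$ in general
remains open. By Corollary~\ref{kernel}, the difficulty lies entirely in the range
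$\deg f<9s^2$.

\section{Preliminaries}

\subsection{Exponential polynomials}

A \emph{position} is a pair $p=(a,m)\in\FF\times\NN$. We call $a$ its node and
$m=m(p)$ its \emph{level}, and we set $\phi_p=z^m\exp(az)\in\FF[[z]]$. It is
classical that these series are linearly independent. Their span is
$\EE=\bigoplus_a\EE_a$, where $\EE_a=\FF[z]\exp(az)$.

For $u=\sum_pu_p\phi_p\in\EE$, the \emph{support} $\supp u$ is the set of positions
with $u_p\neq0$, and $u^{<M}=\sum_{m(p)<M}u_p\phi_p$. Note that
$u\equiv u^{<M}\pmod{z^M}$. The order of $u$ as a power series is written
$\ord u$. Because of cancellations, it can exceed the lowest level in $\supp u$.

Fix $N\in\NN$. To $f=\sum_{j=0}^Nf_jx^j$ we associate
$$\widehat f=\sum_{j=0}^N(-1)^j\,j!\,f_j\,z^{N-j}.$$
For $e\leq N$, the binomial formula shows that $(x-a)^e$ is sent to
$(-1)^ee!\,z^{N-e}\sum_{i=0}^e(az)^i/i!$. So if all the exponents of~\eqref{dec}
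are at most $N$, then
\begin{equation}\label{ystar}
\widehat f\equiv y^*\pmod{z^{N+1}},\qquad\text{where }\
y^*=\sum_{i=1}^s(-1)^{e_i}e_i!\,\alpha_i\,\phi_{(a_i,N-e_i)} .
\end{equation}
Terms of high exponent thus correspond to positions of low level.

\subsection{The Wronskian}

We write $\Wr(g_1,\ldots,g_r)=\det(g_j^{(i-1)})_{1\leq i,j\leq r}$. The results of
this subsection are standard, and we prove them in the form that we need.

\begin{lemma}\label{wronskian}
Let $Y\subseteq\EE$ have a basis $g_i=P_i(z)\exp(a_iz)$, $1\leq i\leq r$, where
$P_i\in\FF[z]$ and the $a_i$ are not necessarily distinct. Let
$Y_M=\{y\in Y:\ord y\geq M\}$. Then
$$\sum_{M\geq1}\dim Y_M\leq\sum_{i=1}^r\deg P_i+\binom r2 .$$
\end{lemma}
\begin{proof}
Take a basis of $Y$ whose elements have distinct orders $\rho_1<\dots<\rho_r$. The
left-hand side equals $\sum_j\rho_j$. The Wronskian of this basis has order exactly
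$\sum_j\rho_j-\binom r2$, since its coefficient in that degree is a nonzero multiple
of $\prod_{i<j}(\rho_j-\rho_i)$. Up to a nonzero constant, this Wronskian is
$\Wr(g_1,\ldots,g_r)=Q(z)\exp((a_1+\dots+a_r)z)$, where $Q$ is a polynomial of
degree at most $\sum_i\deg P_i$. Its order is therefore at most $\sum_i\deg P_i$.
\end{proof}

\begin{corollary}\label{order}
Let $g_i=z^{m_i}R_i(z)\exp(a_iz)$, $1\leq i\leq r$, be linearly independent, with
$\deg R_i\leq w$. If $g=\sum_i\gamma_ig_i$ and $\gamma_j\neq0$, then
$\ord g\leq m_j+rw+\binom r2$.
\end{corollary}
\begin{proof}
Replacing $g_j$ by $g$ gives another basis of the span $Y$ of the $g_i$. Hence
$\ord g+\sum_{i\neq j}m_i\leq\sum_{M\geq1}\dim Y_M\leq\sum_i(m_i+w)+\binom r2$.
\end{proof}

The next bound is essentially \cite[Corollary 3.16]{GKP}. We allow $f=0$.

\begin{corollary}\label{degree}
If $\deg f\leq d$ with $d\geq0$, every exponent of~\eqref{dec} is at most
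$d+\binom s2$.
\end{corollary}
\begin{proof}
Take $N=\max e_i$ and suppose that $N>d$. By~\eqref{ystar} we have
$\ord y^*\geq N-d$. Since $\supp y^*$ contains a position of level $0$,
Corollary~\ref{order} with $w=0$ gives $\ord y^*\leq\binom s2$.
\end{proof}

\subsection{Shifted Differential Equations}

Let $\theta=z\frac{d}{dz}$. We consider operators
$$L=\sum_{i+j\leq k}c_{ij}\,z^i\theta^j,\qquad c_{ij}\in\FF,$$
and we set $\sigma_L(t)=\sum_{j=0}^kc_{k-j,j}\,t^j$. We say that $L$ has
\emph{degree} $k$ if $\sigma_L\neq0$. Modulo $z^{N+1}$, the map
$f\mapsto\widehat f$ turns $\frac d{dx}$ into $-z$ and $x\frac d{dx}$ into
$N-\theta$. These operators therefore correspond to the Shifted Differential
Equations of shift $0$ used in~\cite{GKP}.

Clearly $\ord Lu\geq\ord u$. Moreover, since
$\theta\phi_{(a,m)}=(m+az)\phi_{(a,m)}$, induction gives
\begin{equation}\label{action}
L\phi_{(a,m)}=R(z)\,\phi_{(a,m)},\qquad\text{with }\
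R(z)=\sigma_L(a)z^k+\text{terms of lower degree}.
\end{equation}
So $L$ preserves nodes, and it raises levels by an amount between $0$ and $k$.

\begin{lemma}[cf.\ {\cite[Proposition 2.6]{GKP}}]\label{exists}
If $f$ has a decomposition with at most $s$ terms, all of exponent at most $N$, then
some operator $L$ of degree $k=2s-1$ satisfies
$L\widehat f\equiv0\pmod{z^{N+1}}$.
\end{lemma}
\begin{proof}
By~\eqref{action}, the equations $L\phi_p=0$ for $p\in\supp y^*$ amount to at most
$s(k+1)=2s^2$ linear conditions on the $\binom{k+2}2=2s^2+s$ unknowns $c_{ij}$. Take
a nonzero solution, multiply it on the left by a power of $z$ so that its degree
is $k$, and apply~\eqref{ystar}.
\end{proof}

From now on, given $N$ and an operator $L$ of degree $k\geq1$, we write
$$V=\{u\in\EE:\ Lu=0\text{ and all the levels in }\supp u\text{ are at most }N\},
\qquad V_a=V\cap\EE_a .$$

\begin{lemma}\label{solutions}
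The following properties hold.
\begin{enumerate}[\quad a)]
\item $V=\bigoplus_aV_a$, and $V_a=0$ unless $\sigma_L(a)=0$.
\item $\dim V\leq k$.
\item If $u\in V_a$ has no nonzero coordinate at the levels $m-k,\ldots,m-1$, then
$u-u^{<m}\in V_a$.
\end{enumerate}
\end{lemma}
\begin{proof}
The operator $L$ preserves each $\EE_a$. If $u\in\EE_a$ has highest level $m$, the
coordinate of $Lu$ at $(a,m+k)$ is $\sigma_L(a)u_{(a,m)}$. This proves a).

For b), let $z^iq(\theta)$, with $q\neq0$, be the part of $L$ with the lowest power
of $z$. The order of any nonzero solution is a root of $q$. The nonzero elements of
$V$ have exactly $\dim V$ distinct orders, and $\deg q\leq k$.

In c), $Lu^{<m}$ only involves levels below $m$, and $L(u-u^{<m})$ only involves
levels at least $m$. As their sum is zero, both are zero.
\end{proof}

\section{Structural results}

This section contains the two facts behind the algorithm, followed by an example
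which shows the limits of our theorems.

\subsection{Sparse solutions}

The congruence $L\widehat f\equiv0\pmod{z^{N+1}}$ does not imply that $y^*$ belongs
to~$V$. It does so after a change at high levels which does not enlarge the support.

\begin{proposition}\label{exact}
Let $y^*\in\EE$ be supported on at most $s$ positions, all of level at most $N$, and
assume that $Ly^*\equiv0\pmod{z^{N+1}}$. Put $N'=N+1-ks-\binom s2$. There is
$y'\in V$ such that $\supp y'\subseteq\supp y^*$, and $y'$ has the same coordinates
as $y^*$ at all levels below $N'$.
\end{proposition}
\begin{proof}
Choose $B\subseteq\supp y^*$ so that $(L\phi_p)_{p\in B}$ is a basis of the span of
$(L\phi_p)_{p\in\supp y^*}$. There is $y''$ supported on $B$ with $Ly''=Ly^*$. For
each $p\in\supp y''$, equation~\eqref{action} and Corollary~\ref{order} with $w=k$
give
$$N+1\leq\ord Ly''\leq m(p)+ks+\binom s2,$$
that is, $m(p)\geq N'$. We take $y'=y^*-y''$.
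\end{proof}

\subsection{Cancellations on a given support}

For a finite set $S$ of positions and $M\geq1$, let
$$\nu_M(S)=\dim\,\{u^{<M}:\ u\in V,\ \supp u^{<M}\subseteq S,\
u\equiv0\ (\mathrm{mod}\ z^M)\}.$$
This counts the independent linear relations modulo $z^M$ which use only positions
of $S$ and are truncations of solutions. Nothing is required of the support of $u$
at levels $M$ and above.

\begin{proposition}\label{key}
For every finite set $S$ of positions, $\displaystyle\sum_{M\geq1}\nu_M(S)\leq k|S|$.
\end{proposition}
\begin{proof}
Call a position $(a,m)$ \emph{free} if $m$ is the lowest level in the support of
some nonzero element of $V_a$. There are exactly $\dim V\leq k$ free positions.

Let $p=(a,m)$ be a position which is not free, and let $u\in V_a$ vanish at the
levels $m-k,\ldots,m-1$. By Lemma~\ref{solutions}.c) we have $u-u^{<m}\in V_a$, and
so $u_p=0$. Hence, on $V$, the linear form $u\mapsto u_p$ is a combination of the
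preceding $k$ coordinates. In other words, there are constants $\lambda_{p,j}$ such
that every $u\in V$ satisfies
\begin{equation}\tag{$R_p$}
u_{(a,m)}=\sum_{j=1}^{\min(k,m)}\lambda_{p,j}\,u_{(a,m-j)} .
\end{equation}

Let $A$ be the set of free positions in $S$, and let $r=|A|\leq k$. Let $Y$ be the
space of all $y\in\EE$ which are supported on $S$ and satisfy $(R_p)$ for every
$p\in S\setminus A$. These relations are triangular. An element $y\in Y$ is therefore
given by an arbitrary choice of its coordinates on $A$, so that $\dim Y=r$.
Moreover, $y^{<M}=0$ if and only if its coordinates on $A$ of level below $M$ vanish.

We first compare $\nu_M(S)$ with $Y_M=\{y\in Y:\ord y\geq M\}$. Take $u$ as in the
definition of $\nu_M(S)$, and let $y\in Y$ have the same coordinates as $u$ on $A$.
We claim that $y^{<M}=u^{<M}$. Indeed, both vanish outside $S$, they agree on $A$,
and they agree on $S\setminus A$ by $(R_p)$ and induction on the level. It follows
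that $y\equiv u\equiv0\pmod{z^M}$. Thus $u^{<M}$ lies in the image of $Y_M$ under
the truncation $y\mapsto y^{<M}$. The kernel of this map has dimension
$\#\{p\in A:m(p)\geq M\}$, so
\begin{equation}\label{nuM}
\nu_M(S)\leq\dim Y_M-\#\{p\in A:m(p)\geq M\}.
\end{equation}

Each relation $(R_p)$ involves a single node, so $Y=\bigoplus_a(Y\cap\EE_a)$. In
each summand choose a basis whose elements have distinct highest levels. Let
$B\subseteq S$ be the set of the $r$ highest positions of these basis elements.
Summing~\eqref{nuM} over $M$ and applying Lemma~\ref{wronskian}, we get
\begin{equation}\label{sumnu}
\sum_{M\geq1}\nu_M(S)\leq\sum_{p\in B}m(p)-\sum_{p\in A}m(p)+\binom r2 .
\end{equation}

It remains to compare $A$ and $B$. An element of $Y$ which vanishes on $B$ is zero.
So the $|S|-r$ equations $(R_p)_{p\in S\setminus A}$, restricted to the $|S|-r$
unknowns indexed by $S\setminus B$, form an invertible system. A nonzero term in the
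expansion of its determinant gives a bijection $\pi:S\setminus A\to S\setminus B$
such that the unknown $\pi(p)$ occurs in $(R_p)$. In particular
$m(\pi(p))\geq m(p)-k$, and
$$\sum_{p\in B}m(p)-\sum_{p\in A}m(p)
=\sum_{p\in S\setminus A}\big(m(p)-m(\pi(p))\big)\leq k(|S|-r).$$
The right-hand side of~\eqref{sumnu} is thus at most $k|S|-kr+\binom r2$. This is
at most $k|S|$ since $r\leq k$.
\end{proof}

\subsection{The square root is necessary}

\begin{example}\label{tight}
Let $s\geq2$, let $D=s^2-2$, and let $\xi\in\CC$ be a primitive $s$-th root of
unity. Expanding the left-hand side gives the identity
$$\sum_{j=1}^s\xi^j(x+\xi^j)^D=s\sum_{l=1}^{s-1}\binom{D}{ls-1}x^{D-ls+1},$$
which is taken from~\cite{GK}. The left-hand side has $s$ terms, has distinct nodes,
and satisfies $n_e\leq\sqrt{e+2}$. The right-hand side has only $s-1$ terms, all of
exponent less than $D$. Over $\CC$, the constant $1/3$ in Theorem~\ref{main}
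therefore cannot be replaced by a constant larger than $1$, and the threshold $T(s)$
in Theorem~\ref{highintro} cannot be lowered to $s^2-2$.
\end{example}

\section{Algorithms for arbitrary nodes}

\subsection{The high terms}

The following is the detailed form of Theorem~\ref{highintro}.

\begin{theorem}[High terms]\label{high}
Let $s\geq1$, and let $f\in\FF[x]$ have degree at most $d\geq0$. For every
decomposition of $f$ with at most $s$ terms, the algorithm {\tt High}$(f,s)$ below
outputs exactly its terms of exponent at least $T(s)$. It runs in time polynomial in
$d$ and $s$. We set $k=2s-1$, $N=d+9s^2$ and $N'=N+1-ks-\binom s2$.
\begin{enumerate}[\; \bf Step 1.]
\item Find an operator $L$ of degree $k$ with $L\widehat f\equiv0\pmod{z^{N+1}}$.

\item Let $\Omega$ be the set of positions $(a,m)$ with $\sigma_L(a)=0$ and
$m\leq N$. Compute a basis of $V$.

\item For $S\subseteq\Omega$ and $1\leq M\leq N'$, let
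$$Z_M(S)=\{(u^{<M},c):\ u\in V,\ c\in\FF,\ \supp u^{<M}\subseteq S,\
u\equiv c\widehat f\ (\mathrm{mod}\ z^M)\}.$$
Find a set $S$ which minimizes
$$\Phi(S)=2k|S|-\sum_{M=1}^{N'}\dim Z_M(S).$$

\item Find the largest $\mu\in\{0,\ldots,N'\}$ for which some $u\in V$ satisfies
$\supp u^{<\mu}\subseteq S$ and $u\equiv\widehat f\pmod{z^\mu}$. Compute one such
$u$.

\item For each $(a,N-e)\in\supp u$ with $e\geq T(s)$, output the term
$\frac{(-1)^e}{e!}\,u_{(a,N-e)}\,(x-a)^e$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix a decomposition of $f$ with at most $s$ terms. Its exponents are at most $N$ by
Corollary~\ref{degree}, so we may define $y^*$ by~\eqref{ystar}. Step~1 succeeds by
Lemma~\ref{exists}. Whichever operator it finds, we have
$Ly^*\equiv0\pmod{z^{N+1}}$. Let $y'\in V$ be given by Proposition~\ref{exact}, and
let $S'=\supp y'$. Then $S'\subseteq\Omega$ by Lemma~\ref{solutions}.a),
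$|S'|\leq s$, and $y'\equiv\widehat f\pmod{z^{N'}}$.

For any $S\subseteq\Omega$, let $\mu(S)$ be the integer defined as in Step~4. The
linear form $(y,c)\mapsto c$ on $Z_M(S)$ has a kernel of dimension $\nu_M(S)$, and
it is nonzero exactly when $M\leq\mu(S)$. Therefore
$$\Phi(S)=2k|S|-\mu(S)-\sum_{M=1}^{N'}\nu_M(S).$$
As $\mu(S')=N'$, we have $\Phi(S')\leq2ks-N'$. Now let $S$ and $\mu$ be as computed
by the algorithm. Proposition~\ref{key} gives $\Phi(S)\geq k|S|-\mu$. Since $S$ is a
minimizer, we obtain
\begin{equation}\label{mu}
\mu\geq N'-2ks+k|S| .
\end{equation}

Consider $v=u-y'\in V$. We have $v\equiv0\pmod{z^\mu}$, and $v^{<\mu}$ is supported
on $S\cup S'$. Let $m$ be the level of a position in $\supp v$. For each $M$ with
$m<M\leq\mu$, the nonzero truncation $v^{<M}$ shows that $\nu_M(S\cup S')\geq1$. A
second application of Proposition~\ref{key} gives $\mu-m\leq k(|S|+s)$. Together
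with~\eqref{mu}, this yields
$$m\geq N'-3ks=N+1-T(s).$$
So $u$, $y'$ and $y^*$ have the same coordinates at all the levels $N-e$ with
$e\geq T(s)$. By~\eqref{ystar}, the output is correct.

We turn to the running time. Steps 1, 2 and 4 consist of linear algebra in
polynomial dimension, and of finding the roots of $\sigma_L$. We have
$|\Omega|\leq k(N+1)$, and each value of $\Phi$ is obtained from rank computations.
Finally, $Z_M(S)$ is the subspace of $Z_M(\Omega)$ formed by the pairs whose first
component is supported on $S$. For all $S_1,S_2\subseteq\Omega$ we thus have
$$Z_M(S_1)\cap Z_M(S_2)=Z_M(S_1\cap S_2),\qquad
Z_M(S_1)+Z_M(S_2)\subseteq Z_M(S_1\cup S_2).$$
It follows that $S\mapsto-\dim Z_M(S)$ is submodular, and hence so is $\Phi$.
Step~3 can therefore be carried out in polynomial time.
\end{proof}

\begin{corollary}\label{kernel}
Given any $f\in\FF[x]$ and $s\geq1$, one can in polynomial time either conclude that
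$\AffPow_\FF(f)>s$, or compute an integer $t\leq s$ and a polynomial $g$ of degree
less than $9s^2$ such that
$$\AffPow_\FF(f)\leq s\iff\AffPow_\FF(g)\leq s-t .$$
\end{corollary}
\begin{proof}
Run {\tt High}$(f,s)$. If Step~1 fails, then $\AffPow_\FF(f)>s$. Otherwise the
algorithm outputs some number $t$ of terms, in polynomial time. Let $g$ be $f$ minus
their sum. If $\AffPow_\FF(f)\leq s$, then Theorem~\ref{high} shows that $t\leq s$,
$\deg g<9s^2$ and $\AffPow_\FF(g)\leq s-t$. So we may reject when $t>s$ or
$\deg g\geq9s^2$. The converse implication is clear.
\end{proof}

\subsection{The full decomposition}

We can now prove Theorem~\ref{main}.

\begin{theorem}[Arbitrary nodes]\label{build}
Let $f$ have a decomposition~\eqref{dec} with $s\geq1$ and $n_e\leq\sqrt e/3$ for
all $e$, and let $d=\deg f$. Then $s\leq\sqrt{d/8}$, all the exponents are at most
$2d$, and \eqref{dec} is the unique optimal decomposition of $f$. The algorithm
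{\tt Build}$(f)$ below computes it in polynomial time.
\begin{enumerate}[\; \bf Step 1.]
\item Set $g:=f$.
\item For $t=\lfloor\sqrt{d/8}\rfloor,\ldots,2,1$: run {\tt High}$(g,t)$, output the
terms that it finds, and subtract them from $g$.
\end{enumerate}
\end{theorem}
\begin{proof}
The largest exponent is at least $9s^2$. By Corollary~\ref{degree}, $f$ is nonzero
and this exponent is at most $d+\binom s2$. This gives the bounds on $s$ and on the
exponents.

By Theorem~\ref{high}, every decomposition of $f$ with at most $s$ terms contains
the terms of largest exponent of~\eqref{dec}. We remove one such term from both
decompositions and conclude by induction on $s$ that they are equal.

We claim that at the start of round $t$, the polynomial $g$ is the sum of the terms
of~\eqref{dec} not yet output, and that there are at most $t$ of them. This holds at
the first round. If it holds at round $t$, then by Theorem~\ref{high} the terms left
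after that round are those of $g$ with exponent less than $T(t)$. Their number is at
most $\sqrt{T(t)}/3<t$. This proves the claim, and it shows that no term is left
after round~$1$.
\end{proof}

\section{Bit size} \label{bitsec}

In this section $\FF=\QQ$, and logarithms are in base $2$. The \emph{height} of a
finite family of rationals is the least integer $h\geq1$ such that they can be
written over a common denominator, with this denominator and all the numerators at
most $2^h$ in absolute value. We write $h(f)$ for the height of the coefficients of
$f$. The height of a decomposition is that of its nodes and coefficients.

\begin{lemma}\label{oneround}
There is an absolute constant $c$ with the following property. Let $\deg g\leq d$,
$t\geq1$ and $\AffPow_\QQ(g)\leq t$. The nodes and coefficients output by
{\tt High}$(g,t)$, and the polynomial left after subtracting these terms from $g$,
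have height at most $(d+t+1)^c\,h(g)$. The number of bit operations is polynomial in
$d$, $t$ and $h(g)$.
\end{lemma}
\begin{proof}
Step~3 only selects a set. The rationals in the statement are obtained from $g$ by a
bounded number of operations of the following three kinds. Each of them multiplies
the height by at most $N^{O(1)}$.
\begin{itemize}
\item Solving a linear system of size $N^{O(1)}$. Here the bound follows from
Cramer's rule.
\item Taking the rational roots of $\sigma_L$. Once $\sigma_L$ is scaled to have
integer coefficients, its leading coefficient is a common denominator for these
roots, and Cauchy's bound controls their absolute values.
\item Evaluating $N^{O(1)}$ polynomials, of degree and height $N^{O(1)}$, in
$N^{O(1)}$ numbers already computed. This covers $\widehat g$, the entries of the
linear systems, and the final subtraction.
\end{itemize}
The same bounds hold for the matrices whose ranks are needed in Step~3. Rational
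linear algebra and the computation of rational roots~\cite{LLL} take polynomially
many bit operations.
\end{proof}

Every polynomial that {\tt Build} passes to {\tt High} is a partial sum
of~\eqref{dec}. By Lemma~\ref{oneround}, the bit complexity of {\tt Build} is thus
polynomial in $d$ and in the height of~\eqref{dec}. Theorem~\ref{bitintro} now
follows from the next two propositions.

\begin{proposition}
Under the hypotheses of Theorem~\ref{build}, the decomposition has height at most
$d^{O(\log d)}h(f)$. If moreover $n_e\leq e^{1/2-\varepsilon}$ for all $e$, with
$0<\varepsilon<1/2$, its height is at most $d^{O(1/\varepsilon)}h(f)$.
\end{proposition}
\begin{proof}
Let $g_0=f$ and $s_0=s$. As long as $s_j\geq1$, let $g_{j+1}$ be obtained from $g_j$
by removing the terms of exponent at least $T(s_j)$, and let $s_{j+1}$ be the number
of terms left. Then
$$\deg g_{j+1}<9s_j^2,\qquad
s_{j+1}\leq\sqrt{T(s_j)}/3\leq\sqrt{17/18}\;s_j .$$
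So the first index $J$ with $s_J=0$ is $O(\log d)$. We apply Lemma~\ref{oneround} to
each pair $(g_j,s_j)$. The first application multiplies the height by $d^{O(1)}$,
and the application to $g_{j+1}$ multiplies it by at most $(4s_j)^{2c}$. The
decomposition therefore has height at most
$$d^{O(1)}\,h(f)\prod_{j<J}(4s_j)^{2c}\leq d^{O(1)}\,2^{2c\Sigma}\,h(f),
\qquad\text{where }\ \Sigma=\sum_{j<J}\log s_j .$$
The first bound follows from $\Sigma=O(\log^2d)$. Under the additional hypothesis we
have $s_{j+1}\leq(9s_j^2)^{1/2-\varepsilon}\leq3s_j^{1-2\varepsilon}$. Taking
logarithms and summing gives $\Sigma-\log s\leq J\log3+(1-2\varepsilon)\Sigma$, so
that $\Sigma=O(\varepsilon^{-1}\log d)$.
\end{proof}

For integer decompositions we can reach the square root by a direct argument.

\begin{proposition}
Let $f$, of degree $d$, have a decomposition~\eqref{dec} with $a_i,\alpha_i\in\ZZ$
and $n_e\leq\sqrt e/6$ for all $e$. Then for every $i$,
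$$X_i:=\log|\alpha_i|+e_i\log(1+|a_i|)=O\big(d\,h(f)+d^2\log d\big).$$
\end{proposition}
\begin{proof}
Let $\|\cdot\|$ denote the sum of the absolute values of the coefficients, so that
the $i$-th term has norm $2^{X_i}$. Choose $j$ maximizing $e_jX_j$, and put $e=e_j$,
$X=X_j$ and $M=\lceil e/2\rceil$. We have $36\leq e_i\leq2d$ and $X_i\leq eX/e_i$
for all $i$. It is therefore enough to prove that $X=O(h(f)+d\log d)$.

Let $g$ be the sum of the terms with $e_i\leq4e$. The other terms have
$X_i\leq X/4$, so
$$\log\|g\|\leq X/4+O(h(f)+\log d).$$
Let $I=\{i:M\leq e_i\leq4e\}$. Then $|I|\leq\sqrt e/3$, and for $i\in I$ we have
$\log(1+|a_i|)\leq X_i/e_i\leq4X/e$.

The derivative $g^{(M)}$ is a linear combination of the polynomials
$p_i=(x-a_i)^{e_i-M}$, $i\in I$. The polynomial $p_j$ is not in the span of the
others. Indeed, since $e-M>\binom{|I|}2$, this would give a decomposition of $0$
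contradicting Corollary~\ref{degree}. Among the other $p_i$, choose a basis
$p_{i_1},\ldots,p_{i_r}$ of their span. Then $r+1\leq\sqrt e/3$, and
$$\Wr(g^{(M)},p_{i_1},\ldots,p_{i_r})
=\alpha_j\frac{e!}{(e-M)!}\,\Wr(p_j,p_{i_1},\ldots,p_{i_r})\neq0 .$$
On both sides, for each $i\in\{i_1,\ldots,i_r\}$, multiply the column of $p_i$ by
$(x-a_i)^{r-(e_i-M)}$. Its entry in row $l$, for $0\leq l\leq r$, becomes
$(x-a_i)^{r-l}$ times an integer of absolute value at most $(2d)^l$. Let
$\Delta\in\ZZ[x]\setminus\{0\}$ be the resulting common value of the two sides.

The right-hand side shows that $\alpha_j(x-a_j)^{e-M-r}$ divides $\Delta$ in
$\ZZ[x]$. So the lowest nonzero coefficient of $\Delta$ has absolute value at least
$|\alpha_j|\max(1,|a_j|)^{e-M-r}$, and
$$\log\|\Delta\|\geq\frac{e-M-r}{e}\,X-e .$$
Expanding the determinant on the left-hand side gives
$$\log\|\Delta\|\leq\log\|g\|+\binom{r+1}2\frac{4X}e+O(d\log d).$$
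Finally, $e-M\geq(e-1)/2$ and $\frac12+r+2r(r+1)\leq2(r+1)^2\leq2e/9$. Comparing the
two estimates, we obtain
$$\frac X{36}=\Big(\frac12-\frac14-\frac29\Big)X\leq O(h(f)+d\log d).\qedhere$$
\end{proof}

\section{The multivariate case}\label{multisec}

The method of projection and lifting in \cite[Theorem 6.4]{GKP} applies to our
algorithm. In contrast with that theorem, the same affine form may now occur with
several exponents.

\begin{theorem}
Let $f=\sum_{i=1}^s\alpha_i\ell_i^{\,e_i}\in\FF[x_1,\ldots,x_n]$, where the
$\alpha_i$ are nonzero and the $\ell_i$ are nonconstant affine forms. Assume that
distinct terms with the same exponent have non-proportional forms, and that
$n_e\leq\sqrt e/3$ for all $e$. Given a black box for $f$ and a bound
$d\geq\deg f$, a randomized algorithm finds the terms $\alpha_i\ell_i^{\,e_i}$ with
probability at least $3/4$, in time polynomial in $n$ and $d$.
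\end{theorem}
\begin{proof}
Let $\lambda_i$ be the linear part of $\ell_i$. For $w,v_1,\ldots,v_n\in\FF^n$ put
$c_i=\alpha_i\ell_i(w)^{e_i}$. We require that:
\begin{itemize}
\item the $v_j$ form a basis, and all the $\ell_i(w)$ and $\lambda_i(v_j)$ are
nonzero;
\item if $i\neq i'$ and $e_i=e_{i'}$, then $c_i\neq c_{i'}$ and
$\ell_i(w)\lambda_{i'}(v_j)\neq\ell_{i'}(w)\lambda_i(v_j)$ for all $j$.
\end{itemize}
Each requirement is the nonvanishing of a nonzero polynomial in $w$ and the $v_j$.
When they all hold,
$$f(w+tv_j)=\sum_{i=1}^sc_i\Big(1+\frac{\lambda_i(v_j)}{\ell_i(w)}\,t\Big)^{e_i}$$
is, after normalization, a decomposition in $\FF[t]$ to which Theorem~\ref{build}
applies. In particular $s\leq d$ and $e_i\leq2d$. By the Schwartz--Zippel lemma,
the requirements hold with probability at least $3/4$ if the coordinates are drawn
at random from a large enough set of integers, of size polynomial in $n$ and $d$.

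We interpolate each polynomial $f(w+tv_j)$ and apply {\tt Build} to it. The pair
$(e_i,c_i)$, where $c_i$ is the value of the term at $t=0$, identifies the $i$-th
term on each of the $n$ lines. Its nodes on these lines give the numbers
$\lambda_i(v_j)/\ell_i(w)$, which determine the affine form $\ell_i/\ell_i(w)$. We
output the terms $c_i\,(\ell_i/\ell_i(w))^{e_i}$.
\end{proof}

\end{document}
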